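\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pa}{\partial}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}

\title[Quantum Jacobian relations and mirror symmetry]
{Quantum Jacobian relations and mirror symmetry for the exceptional unimodular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Li, Saito and Shen that the
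Saito--Givental theory of each of the 14 exceptional unimodular singularities $f$
equals the Fan--Jarvis--Ruan--Witten theory of its transpose. On the A-side, we show
that the ring generators satisfy $\pa_if(X)=t_i$ for the quantum product. On the
B-side, these relations hold by construction. A reconstruction lemma shows that
they determine the Frobenius manifold. No B-model correlator is computed, no list
of WDVV equations is solved, and the genus-zero theorem uses no relation in genus one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mirror symmetry for Landau--Ginzburg models compares the enumerative geometry of one
polynomial with the deformation theory of another. Let
$W=\sum_{i=1}^n\prod_{j=1}^nx_j^{E_{ij}}$ be a weighted homogeneous polynomial with an
isolated critical point and an invertible exponent matrix $E$. Its Berglund--H\"ubsch
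transpose \cite{BH} is
\[
 f=W^T=\sum_{j=1}^nM_j,\qquad M_j=\prod_{i=1}^nx_i^{E_{ij}}.
\]
We write $q_i$ and $w_i$ for the weights of $x_i$ in $W$ and in $f$. The two
polynomials have the same central charge $\hat c=\sum(1-2q_i)=\sum(1-2w_i)$.

The A-model is the Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{FJR,FJR2} of $W$ with
its group $G_W$ of diagonal symmetries. This group is generated by the elements
$\rho_i=\exp(2\pi\sqrt{-1}\,E^{-1}e_i)$, where $e_i$ is the $i$-th unit vector, and we
put $J=\rho_1\cdots\rho_n$. The theory consists of a ring
$(H_W=\bigoplus_{\gamma\in G_W}H_\gamma,\bullet)$, a prepotential
$\mathcal F^{\rm FJRW}_{0,W}$ and a total ancestor potential $\mathscr A_W^{\rm FJRW}$.
An element $\gamma$ is \emph{narrow} if it fixes only the origin, and \emph{broad}
otherwise. A narrow sector $H_\gamma$ has a canonical generator $\be_\gamma$.

The B-model is the Frobenius manifold that a primitive form \cite{S1,S2} defines on the
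base of the universal unfolding of $f$. It has a prepotential $\mathcal F^{\rm SG}_{0,f}$
and, by \cite{Gi,M}, a total ancestor potential $\mathscr A^{\rm SG}_f$ at the origin.
The expected relation between the two models is the following; see \cite{K,LLSS}.

\begin{conjecture}\label{conj}
For a suitable primitive form, some ring isomorphism $\Jac(f)\cong(H_W,\bullet)$
identifies $\mathscr A^{\rm SG}_f$ with $\mathscr A^{\rm FJRW}_W$.
\end{conjecture}

The simple singularities were treated in \cite{FJR} and the simple elliptic ones in
\cite{KS,MS}. The first cases with $\hat c>1$ are those of Table~\ref{tab}, settled by
Li, Li, Saito and Shen \cite{LLSS}. Our purpose is to give a simpler proof of their
theorem. We use $x,y,z$ for $x_1,x_2,x_3$, also as indices.

\begin{table}[h]
\caption{The polynomials $f$. The entry $(a,b,c;d)$ means
$(w_x,w_y,w_z)=(a,b,c)/d$.}\label{tab}
\begin{tabular}{|c|l|l||c|l|l|}
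\hline
$E_{12}$&$x^3+y^7$&$(7,3;21)$&$E_{14}$&$x^2+xy^4+z^3$&$(12,3,8;24)$\\
$E_{13}$&$x^3+xy^5$&$(5,2;15)$&$Z_{13}$&$x^2+xy^3+yz^3$&$(9,3,5;18)$\\
$Z_{11}$&$x^3y+y^5$&$(4,3;15)$&$W_{13}$&$x^2+xy^2+yz^4$&$(8,4,3;16)$\\
$Z_{12}$&$x^3y+xy^4$&$(3,2;11)$&$Q_{10}$&$x^2y+y^4+z^3$&$(9,6,8;24)$\\
$W_{12}$&$x^4+y^5$&$(5,4;20)$&$Q_{11}$&$x^2y+y^3z+z^3$&$(7,4,6;18)$\\
$S_{12}$&$x^2y+y^2z+xz^3$&$(4,5,3;13)$&$Q_{12}$&$x^2y+xy^3+z^3$&$(6,3,5;15)$\\
$U_{12}$&$x^3+y^3+z^4$&$(4,4,3;12)$&$S_{11}$&$x^2y+y^2z+z^4$&$(5,6,4;16)$\\
\hline
\end{tabular}
\end{table}

The proof in \cite{LLSS} first identifies the two rings. It then reduces all
correlators to a few four-point invariants by the WDVV equations, polynomial by
polynomial, and evaluates these on both sides, using a computer on the B-side. For
$Q_{11}$ and $S_{11}$ the ring is found from Getzler's relation on $\Mbar_{1,4}$.
He, Li, Shen and Webb \cite{HLSW} extended this scheme, with a longer combinatorial
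reduction, to all invertible $W$ with $q_i<\frac12$. That hypothesis excludes
$Q_{10}$, $Q_{11}$ and $S_{11}$. He, Polishchuk, Shen and Vaintrob \cite{HPSV} removed
it, but for the matrix factorization A-model in place of FJRW theory.

\subsection*{Mirror symmetry from quantum Jacobian relations}
We compare relations instead of correlators. From now on $f$ is a polynomial of
Table~\ref{tab}, and $I=\{i: w_i<\frac12\}$. The A-side input is as follows.

\begin{prop}\label{propA}
There are classes $X_i\in H_W$ of degree $w_i$ such that $X_i=\be_{\rho_iJ}$ whenever
$\rho_iJ$ is narrow, and $\pa_if(X)=0$ in $(H_W,\bullet)$ for all $i$. For any such
classes, the quantum product at $t=\sum_{i\in I}t_iX_i$ satisfies
\begin{equation}\label{QJ}
 \pa_if(X)=t_i\qquad(i=1,\dots,n),
\end{equation}
where $t_i=0$ for $i\notin I$.
\end{prop}

Equations \eqref{QJ} describe the critical points of $f-\sum t_ix_i$, so they hold on the
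B-side up to the sign of $t$. We show that they determine the ring, the flat structure
and all correlators (Lemma~\ref{recon}). This gives the main theorem of \cite{LLSS}.
As there, we normalize the primitive form so that $1$ pairs to $1$ with the top-degree
monomial $\phi_\mu=M_1\cdots M_n/(x_1\cdots x_n)^2$.

\begin{thm}\label{main}
For any classes $X_i$ as in Proposition~\ref{propA}, the assignment $x_i\mapsto X_i$
defines a ring isomorphism $\Psi:\Jac(f)\to(H_W,\bullet)$, and
\begin{equation}\label{eq:main}
 \langle\Psi\phi_1,\dots,\Psi\phi_k\rangle^{W}_0
 =(-1)^{k-3}\langle\phi_1,\dots,\phi_k\rangle^{\rm SG}_0
 \qquad(k\ge3,\ \phi_l\in\Jac(f)).
\end{equation}
After the rescaling described below, $\Psi$ is thus an isomorphism of Frobenius
manifolds, and $\mathcal F^{\rm SG}_{0,f}=\mathcal F^{\rm FJRW}_{0,W}$.
\end{thm}

The isomorphism specified in \cite{LLSS} is one of these maps $\Psi$. The sign is
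removed as in \cite[\S4.1]{LLSS}. Replace $\Psi$ by the ring isomorphism
$\phi\mapsto e^{\pi\sqrt{-1}\deg\phi}\Psi(\phi)$. A nonzero correlator has
$\sum\deg\phi_l=\hat c+k-3$, so the sign in \eqref{eq:main} becomes the constant
$e^{\pi\sqrt{-1}\hat c}$, which is absorbed by rescaling the primitive form. With these
choices the theorems of Teleman and Milanov give the statement in all genera.

\begin{cor}\label{allgenus}
$\mathscr A^{\rm SG}_f=\mathscr A^{\rm FJRW}_W$. Thus Conjecture~\ref{conj} holds for
the 14 polynomials of Table~\ref{tab}.
\end{cor}

Several ingredients come from earlier work. Lemmas~\ref{phases} and \ref{classical} are
versions of computations of Kreuzer \cite{Kr} and Krawitz \cite{K}.
Lemma~\ref{symmetry} is a case of the principle that relations in quantum cohomology are
closed under the Poisson bracket \cite{GK}. In Lemma~\ref{recon}, recovering a product
from a $D$-module is in the spirit of Guest \cite{Gu}, and the last step is the
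uniqueness argument of Kontsevich--Manin and Hertling--Manin \cite{KM,HM}. Comparing
small quantum $D$-modules and then unfolding is a familiar method for toric varieties
\cite{RS}, and quantum $D$-modules in FJRW theory are studied through $I$-functions in
\cite{CIR,Gue}. What we add is the direct proof of \eqref{QJ}, including a genus-zero
treatment of the broad generators, and the observation that \eqref{QJ} suffices. All
lemmas are proved here, and no earlier ring isomorphism is assumed.

Section~\ref{secA} proves Proposition~\ref{propA}. Section~\ref{secB} checks the same
relations on the B-side. Section~\ref{secM} proves the reconstruction lemma and deduces
Theorem~\ref{main} and Corollary~\ref{allgenus}.

\section{A-model: FJRW theory}\label{secA}

\subsection{Graded Frobenius manifolds}
We use the following conventions on both sides. A \emph{graded Frobenius manifold} is a
graded vector space $H=\bigoplus_{d\in\Q}H^d$, isomorphic as such to $\Jac(f)$, with a
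nondegenerate symmetric pairing $\eta$, an element $1\in H^0$, and symmetric multilinear
correlators $\langle a_1,\dots,a_k\rangle$ for $k\ge3$. The correlators must vanish
unless $\sum\deg a_l=\hat c+k-3$, and the formal product defined by
\[
 \eta(a*_tb,c)=\sum_{l\ge0}\frac1{l!}\langle a,b,c,\underbrace{t,\dots,t}_{l}\rangle
\]
must be associative with unit $1$. We write $\bullet$ for $*_0$. The value of a
polynomial $\phi$ on classes $X_i$ is denoted by $\phi(X)_*$ or $\phi(X)_\bullet$,
according to the product used. Plain powers refer to $\bullet$.

The set $I$ contains all variables except $x$ in types $E_{14},Z_{13},W_{13}$. In those
types $f=(x+\frac12y^a)^2+\bar f(y,z)$, where $xy^a$ is the second monomial of $f$. In
the other types we put $\bar f=f$. Thus $\bar f$ lies in $R=\C[x_i:i\in I]$, and
$\Jac(\bar f)=\Jac(f)$.

Given classes $X_i\in H^{w_i}$ for $i\in I$, substitute $t=\sum_{i\in I}t_iX_i$, where
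the $t_i$ are indeterminates of degree $1-w_i>\frac12$. Then $*$ makes
$H[t]=H\otimes\C[t_i:i\in I]$ a graded algebra. Adjoin $\hbar$ of degree $1$. The
operators
\[
 \nabla_i=\hbar\,\pa/\pa t_i+X_i*\qquad(i\in I)
\]
on $H[t,\hbar]$ commute, by associativity and the symmetry of correlators. We obtain a
degree-preserving $\C[\hbar]$-linear map
\[
 P:R[\hbar]\to H[t,\hbar],\qquad P(\phi)=\phi(\nabla)1 .
\]
For $\phi\in R$ we have $P(\phi)\equiv\phi(X)_*$ modulo $\hbar$. Equality holds if
$\deg\phi<1$, because $H[t,\hbar]$ has no elements of negative degree. Since
$[\nabla_i,t_k]=\hbar\delta_{ik}$, we also have the operator identity
\begin{equation}\label{comm}
 \phi(\nabla)\,t_k=t_k\,\phi(\nabla)+\hbar\,(\pa_k\phi)(\nabla).
\end{equation}

\begin{lem}\label{symmetry}
Suppose that $\pa_i\bar f(X)_*=\sum_{k\in I}t_kc_{ik}$ with $c_{ik}\in H$, for all
$i\in I$. Then $\sum_{k\in I}\pa_i\pa_k\bar f(X)_\bullet\bullet c_{jk}$ is symmetric in
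$i$ and $j$.
\end{lem}

\begin{proof}
By \eqref{comm}, this sum is the coefficient of $\hbar$, at $t=0$, in
$(\pa_i\bar f)(\nabla)\sum_kt_kc_{jk}=P(\pa_i\bar f\,\pa_j\bar f)$.
\end{proof}

\subsection{FJRW theory}
We need four standard facts. The \emph{phase} of $\gamma\in G_W$ is the vector
$\theta\in[0,1)^n$ with $\gamma=\exp(2\pi\sqrt{-1}\,\theta)$. The phase of $J$ is
$q=E^{-1}\ee$, where $\ee=(1,\dots,1)$.

\smallskip
\noindent(A1) \emph{State space.} The sector $H_\gamma$ is the $G_W$-invariant part of
$\Jac(W|_{{\rm Fix}\,\gamma})\,\omega_\gamma$, where $\omega_\gamma$ is the coordinate
volume form on ${\rm Fix}\,\gamma$. If $\gamma$ is narrow with phase $\theta$, then
$\deg\be_\gamma=\sum(\theta_j-q_j)$ and $\eta(\be_\gamma,\be_{\gamma^{-1}})=1$
\cite{FJR}. Counting invariant monomials shows that $H_W\cong\Jac(f)$ as graded vector
spaces (\cite{Kr}, \cite[Theorem 1.1]{K}).

\smallskip
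\noindent(A2) \emph{Field theory} \cite[\S4.2 and Proposition 2.2.8]{FJR}. The classes
$\Lambda_{g,k}(\alpha_1,\dots,\alpha_k)\in H^*(\Mbar_{g,k})$ form a cohomological field
theory with unit $\be_J$, and have complex degree $D=\hat c(g-1)+\sum\deg\alpha_l$.
Their genus-zero integrals make $H_W$ a graded Frobenius manifold. They are built from
curves carrying line bundles $L_1,\dots,L_n$. On a smooth rational curve whose $k$
marked points have phases $\theta^1,\dots,\theta^k$, the degrees of the $L_j$ on the
coarse curve form the vector
\begin{equation}\label{degL}
 d=(k-2)q-\theta^1-\dots-\theta^k,
\end{equation}
and $\Lambda_{0,k}$ vanishes unless $d$ is integral. On a nodal curve \eqref{degL}
applies to each component, the two branches of a node carrying inverse group elements.
Sections of $L_j$ must agree at any node whose $j$-th phase is zero.

\smallskip
\noindent(A3) \emph{Narrow insertions} (\cite[Theorem 4.1.8(5)]{FJR}, \cite{FJR2}). If
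all insertions are narrow generators, the virtual class is $(-1)^D$ times the
topological Euler class of the Witten map $\bigoplus H^0(L_j)\to\bigoplus H^1(L_j)$,
whose components are the $\overline{\pa_jW}$. Euler classes commute with base change, so
there are two consequences in genus zero. If $D=0$, then $\Lambda_{0,k}$ is the degree
of the Witten map on any one smooth curve; this is $1$ when both spaces vanish. If
$D=1$, and all $H^0(L_j)$ vanish along a complete curve $B\subset\Mbar_{0,k}$, then
$\int_B\Lambda_{0,k}=\sum_j\int_B\ch_1(R\pi_*L_j)$, where $\pi$ is the universal curve.

\smallskip
\noindent(A4) \emph{Chiodo's formula} \cite[Theorem 1.1.1]{C}. With
$B_2(s)=s^2-s+\frac16$, we have on $\Mbar_{0,k}$
\[
 2\ch_1(R\pi_*L_j)=B_2(q_j)\kappa_1-\sum_{l}B_2(\theta^l_j)\psi_l
 +\sum_\Delta B_2(\theta^\Delta_j)[\Delta].
\]
Here $\Delta$ runs over the boundary divisors, and $\theta^\Delta$ is the phase at
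either branch of the node.

\subsection{Narrow invariants}
Write $W=\sum_ix_i^{a_i}x_{i'}$ with $a_i\ge2$. Here $i\mapsto i'\neq i$ is a partially
defined injection, and the factor $x_{i'}$ is omitted when $i'$ is undefined. Thus
$M_j=x_j^{a_j}x_i$ if $j=i'$, and $M_j=x_j^{a_j}$ if there is no such $i$. With
$N_i=M_i/x_i$ we have
\begin{equation}\label{partials}
 \pa_if=a_iN_i+x_{i'}^{a_{i'}},\qquad x_i\pa_if=\sum_jE_{ij}M_j,
\end{equation}
where the term $x_{i'}^{a_{i'}}$ is absent when $i'$ is undefined.

For a monomial $m=\prod x_l^{\nu_l}$ put $\theta(m)=q+E^{-1}\nu$. Then
$\theta(mM_j)=\theta(m)+e_j$. Call $m$ \emph{interior} if $\theta(m)\in(0,1)^n$. In that
case let $[m]$ and $[m]^\vee$ be the narrow generators with phases $\theta(m)$ and
$\ee-\theta(m)$. By (A1), $\deg[m]=\deg m$ and $\eta([m],[m]^\vee)=1$. For an interior
variable we put $X_i=[x_i]=\be_{\rho_iJ}$.

\begin{lem}\label{phases}
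\begin{enumerate}
\item If $\nu_l<a_l$ for all $l$, then $\theta(m)\in[0,1]^n$.
\item All variables are interior, except $x$ in types $Q_{10},Q_{11},Q_{12},S_{11}$.
In those types $\rho_xJ$ is broad.
\item If $i'$ is defined, then $N_i$ is interior. Otherwise $\theta_i(N_i)=1$, and the
other entries of $\theta(N_i)$ lie in $(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $\theta(m)$ is the unique solution of $\theta_l=(\nu_l+1-\theta_{l'})/a_l$,
where $\theta_{l'}=0$ if $l'$ is undefined. Under the hypothesis of (1), the right side
is a contraction of $[0,1]^n$ into itself. This proves (1), and shows that
\[
 \theta_l=1\iff(\nu_l=a_l-1,\ \theta_{l'}=0),\qquad
 \theta_l=0\iff(\nu_l=0,\ \theta_{l'}=1).
\]
Hence $x_i$ is interior unless $\theta_i=1$. That requires $a_i=2$, and also that $i'$
is undefined or $i''=i$. In Table~\ref{tab} this leaves the four stated cases, where
$(\theta_x,\theta_y)=(1,0)$.

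For $m=N_i$, the nonzero exponents are $\nu_i=a_i-1$ and, if $k'=i$, $\nu_k=1$. So
$\theta_i\ne0$, whence $\theta_k\neq1$, and only $\theta_i$ can equal $1$. Then only
$\theta_k$ could vanish, but $\nu_k\ne0$. So no entry vanishes, and $\theta_i=1$ exactly
when $i'$ is undefined.
\end{proof}

For interior monomials $m_1,\dots,m_k,m$, formula \eqref{degL} applied to the insertions
$[m_1],\dots,[m_k],[m]^\vee$ reads
\begin{equation}\label{degm}
 d=\theta(m)-\theta(m_1\cdots m_k)-\ee .
\end{equation}

\begin{lem}\label{classical}
\begin{enumerate}
\item If $m_1,\dots,m_k$ and their product $m$ are interior, then
$[m_1]\bullet\dots\bullet[m_k]=[m]$.
\item If $j=i'$ and $x_j$ is interior, then $X_j^{a_j}=-a_i[N_i]$.
\item If $\pa_if$ involves only interior variables, then $\pa_if(X)_\bullet=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the splitting axiom, $\eta(\alpha_1\bullet\dots\bullet\alpha_k,\beta)$ is the degree
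zero part of $\Lambda_{0,k+1}(\alpha_1,\dots,\alpha_k,\beta)$. By \eqref{degL}, the
product $[m_1]\bullet\dots\bullet[m_k]$ therefore lies in the sector of
$\exp(2\pi\sqrt{-1}\,\theta(m_1\cdots m_k))$. So the products in (1) and (2) are
multiples of $[m]$ and $[N_i]$, and (A3) computes the coefficients.

In (1) we have $d=-\ee$ by \eqref{degm}, so all cohomology vanishes and the coefficient
is $1$. In (2) we have $x_j^{a_j}=M_j/x_i$, so $d=e_i-e_j-\ee$. The Witten map goes from
$H^0(L_i)=\C$ to $H^1(L_j)=\C$ and is $s\mapsto\bar s^{\,a_i}$, of degree $-a_i$.

If $i'$ is defined, (3) follows from (1), (2) and \eqref{partials}. Otherwise
$N_i(X)_\bullet$ lies in a sector whose fixed locus is the $x_i$-axis, by
Lemma~\ref{phases}(3). That sector is zero, since no form $x_i^l\,dx_i$ with
$0\le l\le a_i-2$ is $J$-invariant.
\end{proof}

The next lemma is the only quantum correction that we compute.

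\begin{lem}\label{first}
Let $x_i$ be interior. Let $M_j=m_1\cdots m_k$ with $k\geq2$, where each $m_l$ is
interior and $\theta(x_im_l)\in[0,1]^n$. Then the product at $sX_i$ satisfies
\[
 \frac{d}{ds}\Big|_{s=0}\eta\big([m_1]*\dots*[m_k],[x_i]^\vee\big)=(E^{-1})_{ji}.
\]
\end{lem}

\begin{proof}
The left side is the integral of $\Lambda_{0,k+2}([m_1],\dots,[m_k],[x_i]^\vee,X_i)$
over a fibre of the map $\Mbar_{0,k+2}\to\Mbar_{0,k+1}$ that forgets the last point.
Indeed, over a chain of three-pointed spheres the fibre has one component $\Mbar_{0,4}$
for each sphere, and the splitting axiom gives the terms of the Leibniz rule. All fibres
are homologous, so we may use the fibre $B\cong\mathbb P^1$ over a smooth curve.

By \eqref{degm}, $d=-\ee-e_j$, so $D=1$. Put $v=E^{-1}e_i$. The moving point has phase
$q+v$. Let $\theta^1,\dots,\theta^{k+1}$ be the other phases, and put
$\sigma^l=\theta^l+v$. Then $\sigma^l=\theta(x_im_l)$ for $l\le k$, and
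$\sigma^{k+1}=\ee-q$. So all $\sigma^l$ lie in $[0,1]^n$.

No $L_h$ has a nonzero section on a curve of $B$. On smooth curves this holds because
$d_h<0$. When the moving point meets the $l$-th point, a new component appears. By
\eqref{degL}, the degrees of $L_h$ on the new and old components are
\[
 (-1,d_h)\ \text{ if }0<\sigma^l_h<1,\qquad(0,d_h)\ \text{ if }\sigma^l_h=0,\qquad
 (-1,d_h+1)\ \text{ if }\sigma^l_h=1 .
\]
In the first case both are negative. In the other two, one is negative, the other is at
most zero, and sections agree at the node. Sections therefore vanish in every case.

It follows that $R\pi_*L_h=0$ on $B$ for $h\ne j$, and by (A3) our integral is
$\int_B\ch_1(R\pi_*L_j)$. On $B$, the classes $\kappa_1$ and $\psi_{k+2}$ have degree
$k-1$, and the other $\psi_l$ have degree $1$. There are $k+1$ boundary points, and the
$l$-th contributes $B_2(\sigma_j^l)$, because $B_2(1-s)=B_2(s)$. Since
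$B_2(s+v_j)-B_2(s)=v_j(2s+v_j-1)$, formula (A4) gives
\begin{align*}
 \int_B\ch_1(R\pi_*L_j)
 &=\frac12\sum_{l=1}^{k+1}\big(B_2(\theta_j^l+v_j)-B_2(\theta_j^l)\big)
   -\frac{k-1}2\big(B_2(q_j+v_j)-B_2(q_j)\big)\\
 &=v_j\Big(\sum_{l=1}^{k+1}\theta^l_j-(k-1)q_j+v_j-1\Big)=v_j(-d_j-1)=v_j .\qedhere
\end{align*}
\end{proof}

\subsection{The broad generator}
Let $f$ be of type $Q_{10},Q_{11},Q_{12}$ or $S_{11}$, and write $Y=[y]$, $Z=[z]$. Put
$u=x+\frac12y^2$ for $Q_{12}$, and $u=x$ otherwise. Then $f=u^2y+g(y,z)$, where $g$ is
respectively
\[
 y^4+z^3,\qquad y^3z+z^3,\qquad-\tfrac14y^5+z^3,\qquad y^2z+z^4 .
\]
Write $g(0,z)=z^r$. The Jacobian ideal is $(uy,\ u^2+\pa_yg,\ \pa_zg)$, and
$\pa_zg(Y,Z)_\bullet=0$ by Lemma~\ref{classical}(3). It remains to find the class that
corresponds to $u$.

\begin{lem}\label{broad}
There is a class $U\in H_W^{w_x}$, unique up to sign, with $U\bullet Y=0$ and
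$U^2=-\pa_yg(Y,Z)_\bullet$. It is nonzero, and for $Q_{12}$ the classes $U$ and $Y^2$
are linearly independent.
\end{lem}

\begin{proof}
By (A1), the pieces of $H_W$ of degrees $w_x$, $1-w_x$ and $2w_x$ have the same
dimensions as those of $\Jac(f)$. These are $2,1,1$ for $Q_{12}$, and $1,0,1$ otherwise.
For $Q_{12}$, Lemma~\ref{classical}(2) gives $Y^3=-2[xy]\ne0$. So in all cases the
kernel of $Y\bullet$ on $H_W^{w_x}$ is a line $\C U$. It is the whole space, except for
$Q_{12}$, where $\C Y^2$ is a complement. By Lemma~\ref{classical}(1) and (2),
$\pa_yg(Y,Z)_\bullet$ is a nonzero multiple of $[N_y]$, so it spans $H_W^{2w_x}$. It
therefore suffices to prove that $U^2\neq0$.

Consider the product at $sZ$, where $\deg s=1-w_z=(r-1)w_z$. The element
$\pa_zg(Y,Z)_*$ has the degree of $s$ and vanishes at $s=0$, so it equals $cs$ for some
$c\in\C$. Multiplying by $Z$ gives $\sum_jE_{zj}M_j(Y,Z)_*=csZ$, a sum over monomials
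that do not involve $x$. Pair this with $[z]^\vee$. Lemma~\ref{first} applies to each
monomial, factored into variables, by Lemma~\ref{phases}(1) and $a_z=r\ge3$. Hence
\[
 c=\sum_jE_{zj}(E^{-1})_{jz}=1 .
\]

Table~\ref{tab} shows that $0<w_x-w_z<\min_iw_i$. Thus $U*Y$ has degree
$1-w_x<\deg s$, so $U*Y=U\bullet Y=0$. Multiplying $\pa_zg(Y,Z)_*=s$ by $U$ now gives
\[
 r\,U*Z^{*(r-1)}=sU .
\]
In particular $U*Z^{*(r-2)}\neq0$. This element equals $U\bullet Z^{r-2}+s\beta$, where
$\beta\in H_W[s]$ has degree $w_x-w_z$ and is therefore zero. So $U\bullet Z^{r-2}$ is a
nonzero class of degree $w_x+1-2w_z=\hat c-w_x$. It pairs nontrivially with
$H_W^{w_x}$, and trivially with $Y^2$. Hence $\eta(U\bullet Z^{r-2},U)\ne0$, and
$U^2\ne0$.
\end{proof}

\subsection{Proof of Proposition \ref{propA}}
The classes $X_i$ exist by Lemmas~\ref{phases}(2), \ref{classical}(3) and \ref{broad}.
In the broad cases, any admissible choice is $X_x=U$, or $X_x=U-\frac12Y^2$ for
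$Q_{12}$, with $U$ as in Lemma~\ref{broad}. In all types we write $Y=X_y$ and $Z=X_z$.

The element $\pa_if(X)_*$ vanishes at $t=0$ and has degree less than $1$, while each
$t_k$ has degree greater than $\frac12$. Therefore
\[
 \pa_if(X)_*=\sum_{k\in I}t_kc_{ik},\qquad c_{ik}\in H_W^{w_k-w_i}.
\]
For $i\notin I$ the right side is zero, as required. This in turn gives
$\pa_i\bar f(X)_*=\pa_if(X)_*$ for $i\in I$, so Lemma~\ref{symmetry} applies. Put
$c_i=c_{ii}\in\C$. We must show that $c_{ik}=\delta_{ik}$ for $i,k\in I$.

\smallskip
\noindent\emph{Step 1: $c_{ik}=0$ for $i\neq k$.}
By Table~\ref{tab}, $w_k-w_i$ is not the degree of a monomial, with two exceptions. For
$U_{12}$, the entries $c_{xy}$ and $c_{yx}$ are scalars. Lemma~\ref{symmetry} gives
$c_{yx}X_x=c_{xy}Y$, so both vanish. For $Q_{12}$, we have $c_{yx}=bY$ with $b\in\C$,
and Lemma~\ref{symmetry} gives
\[
 2bY^2+(c_y-c_x)(2X_x+3Y^2)=0 .
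\]
As $X_x$ and $Y^2$ are independent, $b=0$ and $c_x=c_y$.

\smallskip
\noindent\emph{Step 2: $c_j=1$ if $a_j\ge3$.}
Work at $t=sX_j$, where $\pa_if(X)_*=\delta_{ij}c_js$. Inverting the second formula of
\eqref{partials} gives
\[
 M_j(X)_*=(E^{-1})_{jj}\,c_j\,sX_j .
\]
The matrix $E$ is strictly diagonally dominant, so its principal minors are nonzero and
$(E^{-1})_{jj}\ne0$. Factor $M_j$ into variables. If they are all interior, then
Lemma~\ref{first} applies with $i=j$, by Lemma~\ref{phases}(1), and gives $c_j=1$. The
only other case is $M_y=xy^3$ in $Q_{12}$. There $X_x*Y$ has degree
$\frac35<\deg s$, so
\begin{equation}\label{xy}
 X_x*Y=X_x\bullet Y=-\tfrac12Y^3=[xy],
\end{equation}
and we apply Lemma~\ref{first} to $M_y=(xy)\cdot y\cdot y$ instead.

\smallskip
\noindent\emph{Step 3: the remaining variables.}
These are $y$ in $S_{11},S_{12},W_{13}$, and $x$ in $Q_{10},Q_{11},S_{11},S_{12}$.
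Lemma~\ref{symmetry} now reads $(c_i-c_j)\,\pa_i\pa_j\bar f(X)_\bullet=0$. In the first
group $\pa_y\pa_z\bar f(X)_\bullet$ is $2Y$, $2Y$ and $4Z^3$. These classes are nonzero,
the last because $Z^4\ne0$ by Lemma~\ref{classical}(2). So $c_y=c_z=1$. In the second
group $\pa_x\pa_y\bar f(X)_\bullet=2X_x\ne0$, so $c_x=c_y=1$. \qed

\section{B-model: Saito's Frobenius manifold}\label{secB}

Choose a monomial basis $\{\phi_\alpha\}$ of $\Jac(f)$ containing the $x_i$ with
$i\in I$. Let $F=f+\sum s_\alpha\phi_\alpha$, with $\deg s_\alpha=1-\deg\phi_\alpha$.
From the theory of primitive forms we need only the following
(\cite{S1,S2}, \cite[Theorem 11.1]{H}). A primitive form makes the germ at $s=0$ an
analytic Frobenius manifold of charge $\hat c$, with flat unit and Euler field
$\sum(\deg s_\alpha)s_\alpha\pa/\pa s_\alpha$. The Kodaira--Spencer map $\xi\mapsto\xi F$
identifies its product with that of $\C\{x,s\}/(\pa_1F,\dots,\pa_nF)$.

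Let $t_\alpha=s_\alpha+O(s^2)$ be the flat coordinates. They are weighted homogeneous,
because the Euler field is linear in flat coordinates. Taylor expansion in the
$t_\alpha$ makes $\Jac(f)$ a graded Frobenius manifold, with correlators
$\langle\cdots\rangle^{\rm SG}_0$.

\begin{prop}\label{propB}
At $t=\sum_{i\in I}t_ix_i$ we have $\pa_i\bar f(x)_*=-t_i$ for all $i\in I$.
\end{prop}

\begin{proof}
Restrict to the subspace where the only nonzero flat coordinates are the $t_i$ with
$i\in I$. A product of two or more $t_i$ has degree greater than $1$, while
$\deg s_\alpha\le1$. So $s_\alpha=t_\alpha$ on this subspace, and $F=f+\sum t_ix_i$
there. The Kodaira--Spencer map sends $\pa/\pa t_i$ to $x_i$, and $\pa_i\bar f+t_i$ lies
in the ideal $(\pa_1F,\dots,\pa_nF)$.
\end{proof}

\section{Mirror symmetry}\label{secM}

\subsection{Genus zero}
Table~\ref{tab} shows that $0<\hat c-1<\min_iw_i$. It follows that
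\begin{equation}\label{nonres}
 \text{no two degrees occurring in $\Jac(f)$ differ by a nonzero integer.}
\end{equation}
Indeed, the degrees lie in $[0,\hat c]$ and are symmetric about $\hat c/2$, and
$\hat c<2$. If $\delta$ and $\delta+1$ both occurred, then
$\hat c-1=\delta+(\hat c-\delta-1)$ would be the degree of a monomial.

\begin{lem}[Reconstruction]\label{recon}
Let $H$ be a graded Frobenius manifold with classes $X_i\in H^{w_i}$ such that
$\pa_i\bar f(X)_*=t_i$ for all $i\in I$. Let $(H',X')$ be another such pair.
\begin{enumerate}
\item The map $P_0:R\to(H[t],*)$, $\phi\mapsto\phi(X)_*$, is a ring isomorphism. At
$t=0$ it induces an isomorphism $\Jac(\bar f)\cong(H,\bullet)$.
\item Identify $H$ and $H'$ by {\rm(1)}. Then their products $*_t$ agree for $t$ in the
span $S$ of the $X_i$.
\item Their products agree for all $t$, and their pairings are proportional.
\end{enumerate}
\end{lem}

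\begin{proof}[Proof of {\rm(1)}]
The $\pa_i\bar f$ form a regular sequence. So $R$ is a finite free graded module over the
polynomial ring $A=\C[\pa_i\bar f:i\in I]$, with a basis lifting one of $\Jac(\bar f)$.
Hence $R$ and $H[t]$ have the same finite dimension in each degree, and it suffices to
show that $P_0$ is injective. It is injective on $A$, since $P_0(\pa_i\bar f)=t_i$. As
$R$ is a domain that is integral over $A$, every nonzero ideal of $R$ meets $A$
nontrivially. So $\ker P_0=0$.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
The graded map $P:R[\hbar]\to H[t,\hbar]$ of free $\C[\hbar]$-modules reduces to $P_0$
modulo $\hbar$, so it is bijective. We have $P(\pa_i\bar f)=t_i$, because
$\deg\pa_i\bar f<1$. By \eqref{comm},
\[
 \nabla_iP(\phi)=P(x_i\phi),\qquad t_iP(\phi)=P(\phi\,\pa_i\bar f-\hbar\,\pa_i\phi).
\]
The same formulas hold for $P'$. Hence $\Phi=P'P^{-1}$ is $\C[t,\hbar]$-linear,
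preserves degrees, and satisfies $\nabla_i'\Phi=\Phi\nabla_i$. As a matrix, write
$\Phi=\sum_{l=0}^N\Phi_l(t)\hbar^l$ with $\Phi_N\ne0$. The last equation reads
\[
 \hbar\,\pa\Phi/\pa t_i=\Phi\circ(X_i*)-(X_i'*')\circ\Phi .
\]
Its coefficient of $\hbar^{N+1}$ shows that $\Phi_N$ does not depend on $t$. So
$\Phi_N:H\to H'$ is a nonzero linear map that lowers degrees by $N$, and $N=0$ by
\eqref{nonres}. Thus $\Phi$ is a constant matrix. It equals its reduction modulo
$\hbar$, which is the ring isomorphism $P_0'P_0^{-1}:(H[t],*)\to(H'[t],*')$.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
The pairings are proportional because $\eta(a,b)=\eta(a\bullet b,1)$ and
$\dim H^{\hat c}=1$. Write $a*_tb=\sum_l\mu_{l+2}(a,b,t,\dots,t)/l!$, where the
$\mu_k:H^{\otimes k}\to H$ are symmetric. Suppose that $\mu_l=\mu_l'$ for $l<k$, where
$k\ge3$, and put $T=\mu_k-\mu_k'$. Compare the terms of order $k-2$ in the two
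associativity equations. For any $(k-2)$-tuple $\mathbf v$ of classes we obtain
\begin{equation}\label{lin}
 T(a\bullet b,c,\mathbf v)+c\bullet T(a,b,\mathbf v)
 =T(a,b\bullet c,\mathbf v)+a\bullet T(b,c,\mathbf v).
\end{equation}
Also $T(1,c,\mathbf v)=0$, since $1$ is the unit of both products.

By (2), $T$ vanishes when at most two arguments lie outside $S$. Assume that it vanishes
when at most $p\ge2$ do, and let $\mathbf v$ have at most $p-1$ entries outside $S$. For
$a\in S$, equation \eqref{lin} becomes
$T(a\bullet b,c,\mathbf v)=a\bullet T(b,c,\mathbf v)$. Since $S$ generates $(H,\bullet)$
and $T(1,c,\mathbf v)=0$, we get $T(b,c,\mathbf v)=0$ for all $b,c$. This is the
assumption for $p+1$. Hence $T=0$, and induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Give $\Jac(f)$ the correlators $(-1)^{k-3}\langle\cdots\rangle_0^{\rm SG}$, which
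replaces $*_t$ by $*_{-t}$. By Propositions~\ref{propA} and \ref{propB},
Lemma~\ref{recon} applies to $H_W$ and $\Jac(f)$. Hence $\Psi$ is a ring isomorphism,
and \eqref{eq:main} holds up to the constant ratio of the two pairings.

To find this ratio, note that $\theta(\phi_\mu)=\ee-q$. The monomial $\phi_\mu$ is a
product of interior variables, except for $Q_{12}$, where it is $(xy)\cdot y\cdot z$ and
\eqref{xy} applies. So Lemma~\ref{classical}(1) gives $\Psi(\phi_\mu)=\be_{J^{-1}}$.
This class pairs to $1$ with the unit $\be_J$, so the ratio is $1$.
\end{proof}

\subsection{Higher genus}
As in \cite{LLSS}, we pass to higher genus by two general theorems. Teleman
\cite[Theorem 1]{T} proves that a homogeneous semisimple cohomological field theory with
flat unit is given by Givental's formula \cite{Gi} in terms of its Frobenius manifold.
On the B-side that formula defines $\mathscr A_f^{\rm SG}(t)$ at semisimple points $t$.
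Milanov \cite[Theorem 1.1]{M} proves that its correlators extend holomorphically to all
$t$ near $0$. By definition, $\mathscr A_f^{\rm SG}$ is the value at $t=0$.

\begin{proof}[Proof of Corollary~\ref{allgenus}]
For $t=\sum_{i\in I}t_iX_i$ consider the shifted theory
\[
 \Lambda^t_{g,k}(\alpha_1,\dots,\alpha_k)=\sum_{l\ge0}\frac1{l!}\,
 {\rm pr}_*\Lambda_{g,k+l}(\alpha_1,\dots,\alpha_k,t,\dots,t),
\]
where ${\rm pr}$ forgets the last $l$ points. By (A2), each insertion of $t$ lowers the
degree of the push-forward by more than $\frac12$. So the sum is finite and polynomial
in $t$. By Theorem~\ref{main}, for small $t$ the Frobenius manifold of $\Lambda^t$ is
the germ of Saito's at the corresponding point. It is semisimple for generic such $t$,
because a generic linear perturbation of $\bar f$ is a Morse function. Teleman's theorem
then identifies the ancestor potential of $\Lambda^t$ with $\mathscr A_f^{\rm SG}(t)$.
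By Milanov's theorem we may let $t\to0$, which gives
$\mathscr A^{\rm FJRW}_W=\mathscr A^{\rm SG}_f$.
\end{proof}

\begin{thebibliography}{HLSW}

\bibitem[BH]{BH} P.~Berglund and T.~H\"ubsch, \emph{A generalized construction of mirror
manifolds}, Nuclear Phys. B \textbf{393} (1993).

\bibitem[C]{C} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of
twisted curves and $r$th roots}, Compos. Math. \textbf{144} (2008).

\bibitem[CIR]{CIR} A.~Chiodo, H.~Iritani and Y.~Ruan, \emph{Landau--Ginzburg/Calabi--Yau
correspondence, global mirror symmetry and Orlov equivalence}, Publ. Math. IH\'ES
\textbf{119} (2014).

\bibitem[FJR1]{FJR} H.~Fan, T.~Jarvis and Y.~Ruan, \emph{The Witten equation, mirror
symmetry, and quantum singularity theory}, Ann. of Math. \textbf{178} (2013).

\bibitem[FJR2]{FJR2} H.~Fan, T.~Jarvis and Y.~Ruan, \emph{The Witten equation and its
virtual fundamental cycle}, arXiv:0712.4025.

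\bibitem[Gi]{Gi} A.~Givental, \emph{Gromov--Witten invariants and quantization of
quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem[GK]{GK} A.~Givental and B.~Kim, \emph{Quantum cohomology of flag manifolds and
Toda lattices}, Comm. Math. Phys. \textbf{168} (1995).

\bibitem[Gr]{Gue} J.~Gu\'er\'e, \emph{A Landau--Ginzburg mirror theorem without
concavity}, Duke Math. J. \textbf{165} (2016).

\bibitem[Gu]{Gu} M.~Guest, \emph{Quantum cohomology via $D$-modules}, Topology
\textbf{44} (2005).

\bibitem[HLSW]{HLSW} W.~He, S.~Li, Y.~Shen and R.~Webb, \emph{Landau--Ginzburg mirror
symmetry conjecture}, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1503.01757.

\bibitem[HPSV]{HPSV} W.~He, A.~Polishchuk, Y.~Shen and A.~Vaintrob, \emph{A
Landau--Ginzburg mirror theorem via matrix factorizations}, J. Reine Angew. Math.
\textbf{794} (2023); arXiv:2001.00536.

\bibitem[H]{H} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for
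singularities}, Cambridge Tracts in Math. 151, Cambridge Univ. Press, 2002.

\bibitem[HM]{HM} C.~Hertling and Yu.~Manin, \emph{Unfoldings of meromorphic connections
and a construction of Frobenius manifolds}, in: Frobenius manifolds, Vieweg, 2004;
arXiv:math/0207089.

\bibitem[KM]{KM} M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum
cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994).

\bibitem[K]{K} M.~Krawitz, \emph{FJRW rings and Landau--Ginzburg mirror symmetry},
arXiv:0906.0796.

\bibitem[KS]{KS} M.~Krawitz and Y.~Shen, \emph{Landau--Ginzburg/Calabi--Yau
correspondence of all genera for elliptic orbifold $\mathbb P^1$}, arXiv:1106.6270.

\bibitem[Kr]{Kr} M.~Kreuzer, \emph{The mirror map for invertible LG models}, Phys. Lett.
B \textbf{328} (1994).

\bibitem[LLSS]{LLSS} C.~Li, S.~Li, K.~Saito and Y.~Shen, \emph{Mirror symmetry for
exceptional unimodular singularities}, J. Eur. Math. Soc. \textbf{19} (2017);
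arXiv:1405.4530.

\bibitem[M]{M} T.~Milanov, \emph{Analyticity of the total ancestor potential in
singularity theory}, Adv. Math. \textbf{255} (2014).

\bibitem[MS]{MS} T.~Milanov and Y.~Shen, \emph{Global mirror symmetry for invertible
simple elliptic singularities}, Ann. Inst. Fourier \textbf{66} (2016).

\bibitem[RS]{RS} T.~Reichelt and C.~Sevenheck, \emph{Logarithmic Frobenius manifolds,
hypergeometric systems and quantum $D$-modules}, J. Algebraic Geom. \textbf{24} (2015).

\bibitem[SK]{S1} K.~Saito, \emph{Period mapping associated to a primitive form}, Publ.
Res. Inst. Math. Sci. \textbf{19} (1983).

\bibitem[SM]{S2} M.~Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst.
Fourier \textbf{39} (1989).

\bibitem[T]{T} C.~Teleman, \emph{The structure of 2D semi-simple field theories},
Invent. Math. \textbf{188} (2012).

\end{thebibliography}

\end{document}
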